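\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\kk}{\mathbf{k}}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Minimal and aspherical presentations]{Minimal and aspherical presentations of groups related to polyhedral products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20F55, 20F05, 57K20; Secondary 05E45, 20J05, 57S12}
\keywords{Number of relations, commutator subgroups of right-angled Coxeter groups, moment-angle complexes, Eilenberg--Ganea conjecture}

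\begin{document}

\begin{abstract}
For a flag complex $K$, Grbi\'c, Ilyasova, Panov and Simmons proved that the commutator subgroup $RC_K'=\pi_1(\R_K)$ of the right-angled Coxeter group has one relation precisely when the Pontryagin algebra $H_*(\Omega\Z_K)$ does, and precisely when $H_2(\R_K)=\mathbb Z$. We extend this to $r$ relations: for all flag complexes when $r\leqslant143$, and for all $r$ when $K$ lies in the $3$-sphere or is a finely triangulated $2$-complex for which $H_2(\R_K)$ has torsion at no more than one prime. The last case requires a way of turning identities among relations into new generators. The same construction shows that every Coxeter group of virtual cohomological dimension $2$ with $2$-dimensional nerve has a finite-index subgroup of geometric dimension~$2$. For Bestvina's proposed counterexamples to the Eilenberg--Ganea conjecture, built on the $2$-skeleton of the Poincar\'e sphere, every torsion-free subgroup of finite index has geometric dimension~$2$.
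\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a flag simplicial complex on $[m]=\{1,\ldots,m\}$. The \emph{right-angled Coxeter group} $RC_K$ is generated by involutions $g_1,\ldots,g_m$, two of which commute when they correspond to the ends of an edge. Its commutator subgroup $RC_K'$ has the real moment-angle complex $\R_K=(D^1,S^0)^K$ as a classifying space. The counterpart of this group in homotopy theory is the Pontryagin algebra $H_*(\Omega\Z_K)$ of the moment-angle complex $\Z_K=(D^2,S^1)^K$. We speak of an \emph{$r$-relator} group or algebra if $r$ is the least number of relations in a presentation. Presentations of algebras are homogeneous, and coefficients are integral unless they are indicated.

By \cite{pa-ve16} and \cite{g-p-t-w16}, the group and the algebra are free under the same condition, namely that the $1$-skeleton of $K$ is chordal. In general, the least number of generators of each is $N(K)=\rank H_1(\R_K)$. Grbi\'c, Ilyasova, Panov and Simmons~\cite{g-i-p-s} settled the next case. They showed that $RC_K'$ is a one-relator group if and only if $H_*(\Omega\Z_K)$ is a one-relator algebra, if and only if $H_2(\R_K)=\mathbb Z$. This happens exactly when $K$ is a cycle of length at least~$4$ or the join of such a cycle with a simplex.

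For algebras, the number of relations has since been computed by Vylegzhanin \cite{vyle22,vyle-loop}. Over a field $\kk$ it equals $\dim H_2(\R_K;\kk)$. For groups, the best result we know of is a pair of bounds, obtained by Vylegzhanin~\cite{vyle-cart} following an approach of Li Cai. Write $d(G)$ for the least number of generators of $G$, and $\Pi(K_J)$ for the free product of the fundamental groups of the components of a full subcomplex~$K_J$. If $RC_K'$ is an $r$-relator group, then
\begin{equation}\label{bounds}
  d\bigl(H_2(\R_K)\bigr)\leqslant r\leqslant\sum_{J\subseteq[m]}d\bigl(\Pi(K_J)\bigr).
\end{equation}
These bounds agree when all the fundamental groups involved are free or free abelian. They differ as soon as one of them is a non-trivial perfect group or the group of a non-trivial knot. Moreover, homological information does not determine the number of relations of a general group: by~\cite{b-b-m-n}, a group with a cyclic relation module need not be a one-relator group.

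Our main result gives the exact number in three situations. Call a $2$-dimensional complex \emph{fine} if, for some $n$, a subgraph cuts it into $n$ open discs, each containing at least $n$ vertices. Every finite $2$-complex becomes flag and fine after sufficiently many barycentric subdivisions.

\begin{theorem}\label{mainthm}
Let $K$ be a flag complex satisfying one of the following conditions:
\begin{itemize}
\item[(A)] $\rank H_2(\R_K)\leqslant143$;
\item[(B)] $K$ is a subcomplex of a triangulation of $S^3$;
\item[(C)] $K$ is a fine $2$-dimensional complex, and the torsion subgroup of $H_2(\R_K)$ is a $p$-group, possibly trivial, for some prime~$p$.
\end{itemize}
Put $r=d(H_2(\R_K))$. Then
\begin{itemize}
\item[(a)] $RC_K'$ is an $r$-relator group, and it has a presentation with $N(K)$ generators and $r$ relations;
\item[(b)] $r$ is the maximum over all fields $\kk$ of the least number of relations of $H_*(\Omega\Z_K;\kk)$. If $H_2(\R_K)$ is torsion-free, as it is in cases \textup{(A)} and \textup{(B)}, then $H_*(\Omega\Z_K)$ is an $r$-relator algebra.
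\end{itemize}
In particular, for every flag complex $K$ and every $r\leqslant143$, the group $RC_K'$ is an $r$-relator group if and only if $H_*(\Omega\Z_K)$ is an $r$-relator algebra, if and only if $H_2(\R_K)\cong\mathbb Z^r$.
\end{theorem}

The group-theoretical part is proved in Theorem~\ref{thm:AB} for (A) and (B), and in Theorem~\ref{thm:fine} for~(C). The first of these refines the method behind~\eqref{bounds}, which treats the full subcomplexes one at a time. That method cannot give (C), because it spends at least one relation on an acyclic full subcomplex with non-trivial fundamental group. We therefore keep the superfluous relations and alter them. New generators are inserted at the corners of the squares of $\R_K$, with exponents prescribed by $1$-cochains on~$K$. The identities among relations given by the $3$-cubes then say that the new generators are trivial. Eliminating each new generator saves one relation.

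This construction also answers a question about dimension. The Eilenberg--Ganea conjecture predicts that a group of cohomological dimension $2$ has a $2$-dimensional classifying space. Bestvina~\cite{best93} proposed as potential counterexamples the torsion-free finite-index subgroups of $RC_K$, where $K$ is an acyclic flag $2$-complex that is not simply connected; see also \cite[\S8.5]{davi08}. The standard choice is the $2$-skeleton of the Poincar\'e dodecahedral space. For it, Brady, Leary and Nucinkis~\cite{b-l-n01} showed that $RC_K$ has no $2$-dimensional classifying space for proper actions. The group $RC_K'$ is discussed as an open candidate by Leary and Petrosyan \cite[\S5]{le-pe26}. A finitely generated counterexample to the conjecture has recently been announced~\cite{open26}. For subgroups of Coxeter groups we obtain the opposite conclusion.

\begin{theorem}\label{thm:EG}
Let $W$ be a finitely generated Coxeter group whose nerve $K$ is $2$-dimensional and satisfies $H^2(K)=0$. Each of the following groups has a finite $2$-dimensional classifying space:
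\begin{itemize}
\item[(a)] some subgroup of finite index in $W$;
\item[(b)] every torsion-free subgroup of finite index in $W$, provided that a subgraph cuts $K$ into at most $8$ open discs;
\item[(c)] the group $RC_K'$, provided that $W=RC_K$ and a subgraph cuts $K$ into open discs whose closures contain $m_1,\ldots,m_n$ vertices, with $\sum_i2^{-m_i}\leqslant1$.
\end{itemize}
\end{theorem}

The condition $H^2(K)=0$ holds whenever $W$ has virtual cohomological dimension at most~$2$, see \cite[\S8.5]{davi08}, so it cannot be weakened. Part (b) applies to every flag triangulation of the $2$-skeleton of the dodecahedral space. Theorem~\ref{thm:EG} is proved in Section~\ref{sec:asph}, using only Sections~\ref{sec:prelim} and~\ref{sec:twist}.

We do not know whether Theorem~\ref{mainthm}(a) holds for all flag complexes, and the constant $143$ is not claimed to be optimal. Coxeter groups with nerves of dimension greater than $2$ are not covered by Theorem~\ref{thm:EG}.

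\section{Preliminaries}\label{sec:prelim}

Simplicial complexes are finite and have no ghost vertices. For $J\subseteq[m]$ we put $K_J=\{\sigma\in K\mid\sigma\subseteq J\}$, and we abbreviate $K_{[m]\setminus\{v\}}$ to $K-v$. We write $b_1$ for the rank of~$H_1$. With any coefficients there is a decomposition
\begin{equation}\label{hochster}
  H_k(\R_K)\cong\bigoplus_{J\subseteq[m]}\widetilde H_{k-1}(K_J),
\end{equation}
see \cite[\S4.5]{bu-pa15}. Thus $H_1(\R_K)$ is free of rank $N(K)=\sum_J\rank\widetilde H_0(K_J)$.

For flag $K$, the space $\R_K$ is a $K(RC_K',1)$, see \cite[Corollary~3.4]{pa-ve16}. The second homology of a group is a quotient of that of any presentation complex. Hence every presentation of $RC_K'$ has at least $N(K)$ generators and at least $d(H_2(\R_K))$ relations. We call a presentation \emph{optimal} if it attains both bounds.

We identify a vertex of $\R_K\subseteq[-1,1]^m$ with the set $J$ of its coordinates equal to~$1$. The cubes of $\R_K$ then correspond to the pairs $(J,\sigma)$ with $\sigma\in K_J$. The cube $(J,\sigma)$ has the vertices $J\setminus\sigma'$ for $\sigma'\subseteq\sigma$. We call $J$ its \emph{top} and $\sigma$ its \emph{type}.

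More generally, let $W$ be a Coxeter group with Coxeter generators $g_1,\ldots,g_m$, and let $W_V$ be the subgroup generated by the $g_v$ with $v\in V$. The \emph{nerve} $K$ consists of the sets $\sigma$ for which $W_\sigma$ is finite. The \emph{Davis complex} $\Sigma$ is a contractible cell complex with a cell of \emph{type} $\sigma$ for each coset $wW_\sigma$, $\sigma\in K$. This cell is a simple convex polytope of dimension $|\sigma|$ with vertex set $wW_\sigma$, and the face relation is inclusion of cosets \cite[Chapter~7]{davi08}.

If $\Gamma\subseteq W$ is a torsion-free subgroup of finite index, then $X=\Gamma\backslash\Sigma$ is a finite $K(\Gamma,1)$ with vertex set $\Gamma\backslash W$. The finite groups $W_\sigma$ act freely on this set from the right, so closed cells of $\Sigma$ embed in~$X$. Every vertex $x$ lies in exactly one cell of each type $\sigma$, and the vertex set of that cell is $xW_\sigma$. For $W=RC_K$ and $\Gamma=RC_K'$ we recover $X=\R_K$.

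Suppose that $\dim K=2$. A \emph{disc decomposition} of $K$ is a subcomplex $\Theta$ of the $1$-skeleton such that all components of $|K|\setminus|\Theta|$ are open $2$-discs. Number these discs $1,\ldots,n$. Let $D_i$ and $E_i$ be the sets of triangles and edges whose interiors lie in the $i$th disc. Let $V_i$ be the set of vertices of the triangles in $D_i$, and $V_i^\circ\subseteq V_i$ the set of vertices lying in the open disc. We shall use the following evident properties.
\begin{itemize}
\item[(i)] Every edge in $E_i$ lies in exactly two triangles of $K$, both in $D_i$. The resulting \emph{dual graph}, with nodes $D_i$ and edges $E_i$, is connected.
\item[(ii)] The triangles in $D_i$ can be oriented so that the boundary $\rho_i$ of their sum lies in $C_1(\Theta)$. We fix such orientations.
\item[(iii)] The set $[m]$ is the disjoint union of the sets $V_i^\circ$ and the vertex set $\Theta^0$ of $\Theta$, and $V_i\setminus V_i^\circ\subseteq\Theta^0$.
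\end{itemize}
In this notation, $K$ is fine if it has a disc decomposition with $|V_i^\circ|\geqslant n$ for all~$i$. For instance, the $k$th barycentric subdivision of a $2$-complex with $n$ triangles is fine when $6^{k-1}\geqslant n$.

\section{Groups with Few Relations}\label{sec:few}

For a complex $L$, let $\nu(L)$ be the least number of elements whose normal closure is $\Pi(L)$. Then $\nu(L)\geqslant d(H_1(L))\geqslant b_1(L)$. The next proposition is the upper bound of \cite{vyle-cart} with generators replaced by normal generators. We prove it by attaching cones, as in the Morse theory of Bestvina and Brady~\cite{be-br97}.

\begin{proposition}\label{prop:normal}
For every flag complex $K$, the group $RC_K'$ has a presentation with $N(K)$ generators and $\sum_{J\subseteq[m]}\nu(K_J)$ relations.
\end{proposition}

\begin{proof}
List the subsets of $[m]$ in order of non-decreasing cardinality. Starting from the vertex $\emptyset$, build $\R_K$ by adding, for each $J$ in turn, the cubes with top~$J$. Let $A$ be the connected complex built before $J\ne\emptyset$ is reached. The union of the cubes with top $J$ is a cone with apex~$J$. Its base is homeomorphic to $|K_J|$ and is its intersection with~$A$.

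By the van Kampen theorem, attaching this cone adds $\rank\widetilde H_0(K_J)$ free generators and kills the image of a homomorphism $\Pi(K_J)\to\pi_1(A)$. To kill this image it is enough to kill the images of $\nu(K_J)$ normal generators.
\end{proof}

\begin{lemma}\label{lm:143}
If $K$ is flag and $\rank H_2(\R_K)\leqslant143$, then $\nu(K_J)=b_1(K_J)$ for all~$J$.
\end{lemma}

\begin{proof}
By \eqref{hochster}, $\rank H_2(\R_K)=\sum_Jb_1(K_J)$, and this sum does not increase on passing to a full subcomplex. So it suffices to show that the sum is at least $144$ when $\nu(K)>b_1(K)$ and $\nu(K-v)=b_1(K-v)$ for all vertices~$v$.

Fix $v$. Form $L$ from $K-v$ by adding $v$ and one edge from $v$ to each component of the link $\lk(v)$. Then $\Pi(L)$ is the free product of $\Pi(K-v)$ and a free group, so $\nu(L)=b_1(L)$. The group $\Pi(K)$ is obtained from $\Pi(L)$ by killing the loops in $\lk(v)$. If all these loops were zero in $H_1(K-v;\mathbb Q)$, we would have
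\[
  \nu(K)\leqslant\nu(L)=b_1(L)=b_1(K).
\]
Therefore $\lk(v)$ contains a simple cycle $C_v$ that is non-zero in $H_1(K-v;\mathbb Q)$. It has at least $4$ vertices because $K-v$ is flag.

Let $A_v$ be the set of vertices different from $v$ and not adjacent to it. As $K$ is flag, the full subcomplex on the complement of $A_v$ is the star $\st(v)$. Hence $|K|$ is the union of two open sets that deformation retract onto $\st(v)$ and $K_{A_v}$. If $|A_v|\leqslant3$, all components of these two sets are contractible. Then $\Pi(K)$ is free by the van Kampen theorem, contrary to $\nu(K)>b_1(K)$. Thus $|A_v|\geqslant4$ for every $v$, and $m\geqslant1+4+4=9$.

For a fixed $J$, the cycles $C_v$ with $v\notin J$ and $C_v\subseteq K_J$ are linearly independent in $H_1(K_J;\mathbb Q)$. Indeed, the map to $H_1(K-v;\mathbb Q)$ does not kill $C_v$, but it kills every other such cycle $C_u$, since the cone $u*C_u$ lies in $K-v$. For a fixed $v$, there are at least $2^{|A_v|}\geqslant16$ sets $J$ with $v\notin J$ and $C_v\subseteq K_J$. It follows that $\sum_Jb_1(K_J)\geqslant16m\geqslant144$.
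\end{proof}

\begin{lemma}\label{lm:fox}
If $L$ is a subcomplex of a triangulation of $S^3$, then $\nu(L)=b_1(L)$.
\end{lemma}

\begin{proof}
It is enough to treat connected $L$. Let $M$ be a regular neighbourhood of~$L$. By Fox's theorem~\cite{fox48}, a compact connected $3$-dimensional submanifold of $S^3$ can be re-embedded in $S^3$ so that the closure of its complement is a disjoint union of handlebodies. Do this for~$M$. The total genus of the handlebodies is $b_1(M)$ by Alexander duality. Killing the boundaries of $b_1(M)$ meridian discs turns $\pi_1(M)$ into $\pi_1(S^3)=1$.
\end{proof}

\begin{theorem}\label{thm:AB}
If a flag complex $K$ satisfies \textup{(A)} or \textup{(B)}, then $H_2(\R_K)$ is torsion-free and $RC_K'$ has an optimal presentation.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lm:143} and~\ref{lm:fox}, we have $\nu(K_J)=d(H_1(K_J))=b_1(K_J)$ for all~$J$. So each $H_1(K_J)$ is free. Now apply \eqref{hochster} and Proposition~\ref{prop:normal}.
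\end{proof}

\begin{example}
Triangulate $S^3$ so that the exterior of a non-trivial knot is a subcomplex, and let $K$ be the barycentric subdivision. The exterior becomes a full subcomplex, so the bounds in \eqref{bounds} differ. By Theorem~\ref{thm:AB}, the fundamental group of the closed aspherical $4$-manifold $\R_K$ attains the lower one.
\end{example}

\section{Twisted Presentations}\label{sec:twist}

In this section $W$ is a Coxeter group with $2$-dimensional nerve $K$, the subgroup $\Gamma\subseteq W$ is torsion-free of finite index, and $X=\Gamma\backslash\Sigma$. The main example is $X=\R_K$. We regard a cochain $\varphi\in C^1(K)$ as an integer function on oriented edges with $\varphi(b,a)=-\varphi(a,b)$, so that
\[
  \delta\varphi(a,b,c)=\varphi(a,b)+\varphi(b,c)+\varphi(c,a).
\]

A \emph{twist} consists of a set $U$ of vertices of $X$ and a cochain $\varphi_x\in C^1(K)$ for each $x\in U$. Let $X^1_U$ be the $1$-skeleton of $X$ with a new loop $t_x$ attached at every $x\in U$. The \emph{twisted boundary} of a $2$-cell of $X$ is the following loop in~$X^1_U$. Go round the boundary of the cell. On entering a vertex $x\in U$ along an edge of type $a$, and before leaving it along an edge of type $b$, traverse $t_x^{\varphi_x(a,b)}$. Going round in the other direction gives the inverse loop.

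For a set $\F$ of $2$-cells of $X$, define
\begin{equation}\label{defY}
  Y=X^1_U\cup\bigcup_{s\in\F}e^2_s,
\end{equation}
where $e^2_s$ is attached along the twisted boundary of~$s$. Collapsing the loops $t_x$ and mapping $e^2_s$ onto $s$ gives a map $Y\to X$.

\begin{lemma}\label{lm:iso}
If the loops $t_x$ and the twisted boundaries of all $2$-cells of $X$ are nullhomotopic in $Y$, then $\pi_1(Y)\to\pi_1(X)=\Gamma$ is an isomorphism.
\end{lemma}

\begin{proof}
Under this hypothesis, $\pi_1(Y)$ is obtained from $\pi_1(X^1_U)$ by killing all these loops. Once the $t_x$ are killed, twisted boundaries become ordinary boundaries.
\end{proof}

Let $c$ be a $3$-cell of type $\tau$. Its \emph{face loops} are the twisted boundaries of its $2$-faces. Its \emph{corner loops} are the loops $t_x^{\delta\varphi_x(\tau)}$, where $x$ runs over the vertices of $c$ that lie in~$U$.

\begin{lemma}\label{lm:cell}
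Consider the list of all face loops and corner loops of a $3$-cell.
\begin{itemize}
\item[(a)] If all loops in the list but one are nullhomotopic in $Y$, then so is the remaining one.
\item[(b)] If the $2$-faces are oriented coherently, then the sum of the face loops equals, as a cellular $1$-chain, a signed sum of the corner loops.
\end{itemize}
\end{lemma}

\begin{proof}
The cell is a simple $3$-polytope, of type $\tau$ say. Cut off all its vertices. The truncated polytope has a vertex $(x,a)$ for each old vertex $x$ and each $a\in\tau$. It has a long edge from $(x,a)$ to $(xg_a,a)$, and a short edge from $(x,a)$ to $(x,b)$ for $b\ne a$.

Map its $1$-skeleton to $X^1_U$ as follows. A long edge goes to the corresponding edge of~$X$. The short edge from $(x,a)$ to $(x,b)$ goes to $t_x^{\varphi_x(a,b)}$ if $x\in U$, and to the point $x$ otherwise. The boundaries of the truncated old faces go to the face loops. The boundary of the new triangle at $x$ goes to $t_x^{\pm\delta\varphi_x(\tau)}$ if $x\in U$, and to a point otherwise. All these faces together form a $2$-sphere, which gives~(b). The complement of one open face is a disc, which gives~(a).
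\end{proof}

We shall apply Lemma~\ref{lm:cell} along trees of $3$-cells. Let $D$ be a set of triangles of $K$, and let $V$ be the set of their vertices. Let $E$ be a set of edges, each lying in exactly two triangles of $D$, and suppose that the graph with nodes $D$ and edges $E$ is connected. A $2$-cell of $X$ with type in $E$ is a face of exactly two $3$-cells with types in~$D$. So we obtain a graph whose nodes are the $3$-cells with types in $D$ and whose edges are the $2$-cells with types in~$E$. We call its components the \emph{sheets} of $(D,E)$. By the \emph{vertices} of a sheet we mean the vertices of its $3$-cells.

\begin{lemma}\label{lm:sheet}
Each vertex $x$ of $X$ belongs to exactly one sheet of $(D,E)$, and the set of vertices of this sheet is $xW_V$.
\end{lemma}

\begin{proof}
The cells at $x$ with types in $D\cup E$ form a copy of the connected graph $(D,E)$, so they lie in one sheet. For $v\in V$, one of these cells contains $xg_v$. Hence the vertex set of a sheet is invariant under $W_V$. It is a single orbit, because each $3$-cell of the sheet has its vertices in one orbit and adjacent $3$-cells share a vertex.
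\end{proof}

\section{Fine Complexes}\label{sec:fine}

\begin{theorem}\label{thm:fine}
If a flag complex $K$ satisfies \textup{(C)}, then $RC_K'$ has an optimal presentation.
\end{theorem}

Only one new generator is available at each vertex of $\R_K$, and the new generators have to be killed one after another. We begin with a combinatorial statement that makes this possible.

Fix a prime $p$. A \emph{system} is a sequence $\rho=(\rho_1,\ldots,\rho_n)$ in a finitely generated free abelian group $\Lambda$ such that, for every $I\subseteq[n]$, the torsion subgroup of $\Lambda/\langle\rho_i\mid i\in I\rangle$ is a $p$-group. For a field $\kk$, let $\rk_\kk$ denote the dimension of the span in $\Lambda\otimes\kk$. Given a product $Q=Q_1\times\cdots\times Q_n$ of finite sets with base points $*$, put
\[
  \lambda(\rho)=\sum_{x\in Q}\rk_{\mathbb F_p}\{\rho_i\mid x_i=*\}.
\]
A \emph{schedule} for $\rho$ in $Q$ is a sequence of $\lambda(\rho)$ triples
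\[
  (x,i,\psi)\in Q\times[n]\times\Hom(\Lambda,\mathbb Z),
\]
with pairwise distinct points $x$, in which every triple $(x,i,\psi)$ satisfies
\begin{itemize}
\item[(S1)] $\psi(\rho_i)=1$;
\item[(S2)] $\psi'(\rho_i)=0$ for each later triple $(x',i',\psi')$ such that $x'$ differs from $x$ only in the $i$th coordinate.
\end{itemize}
We need a schedule for one system at a time, but the induction requires several.

\begin{lemma}\label{lm:schedule}
Suppose that $|Q_i|\geqslant2^ns$ for all $i$. Then any $s$ systems of length $n$, in possibly different groups, have schedules in $Q$ whose sets of points are pairwise disjoint.
\end{lemma}

\begin{proof}
We use deletion and contraction, by induction on $n$ for all $s$ at once. For $n=0$ the schedules are empty. For $n>0$ write $Q=Q'\times Q_n$, and call $Q'\times\{h\}$ the \emph{slice}~$h$.

For a system $\rho$, let $\rho'=(\rho_1,\ldots,\rho_{n-1})$. Call $\rho$ \emph{active} if $\rho_n\notin p\Lambda$. If $\rho$ is not active, then $\lambda(\rho)=|Q_n|\,\lambda(\rho')$. If $\rho$ is active, the torsion subgroup of $\Lambda/\langle\rho_n\rangle$ is a $p$-group of order prime to $p$, so it is trivial. In this case there is $\chi\in\Hom(\Lambda,\mathbb Z)$ with $\chi(\rho_n)=1$, the image $\rho''$ of $\rho'$ in $\Lambda/\langle\rho_n\rangle$ is a system, and
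\begin{equation}\label{delcon}
  \lambda(\rho)=(|Q_n|-1)\,\lambda(\rho')+\lambda(\rho'')+|Q'|.
\end{equation}

Choose $2s$ distinct elements $\alpha_1,\beta_1,\ldots,\alpha_s,\beta_s$ of $Q_n$. Let $\rho$ be the $k$th system. Assign $\rho'$ to every slice, except that $\rho''$ is assigned to the slice $\alpha_k$ if $\rho$ is active. Doing this for all $k$ assigns $s$ systems of length $n-1$ to each slice.

For each $k$, apply the inductive hypothesis in $Q'$ to the $2s$ systems assigned to the slices $\alpha_k$ and $\beta_k$ together. This is possible since $|Q_i|\geqslant2^{n-1}\cdot2s$. For each remaining slice, apply it to the $s$ systems assigned there. Place the resulting \emph{small schedules} in their slices, regarding homomorphisms on $\Lambda/\langle\rho_n\rangle$ as homomorphisms on~$\Lambda$. Let $M_k\subseteq Q'$ be the set of all $y$ such that $(y,\alpha_k)$ occurs in some small schedule. By construction, no point $(y,\beta_k)$ with $y\in M_k$ occurs in a small schedule.

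If the $k$th system is not active, concatenate its small schedules in any order. If it is active, concatenate the following five blocks:
\begin{itemize}
\item[(1)] its small schedules in the slices other than $\alpha_k$ and $\beta_k$;
\item[(2)] the triples $((y,\beta_k),n,\chi)$ with $y\in M_k$;
\item[(3)] its small schedule in the slice $\beta_k$;
\item[(4)] the triples $((y,\alpha_k),n,\chi)$ with $y\in Q'\setminus M_k$;
\item[(5)] its small schedule in the slice $\alpha_k$.
\end{itemize}
The length is correct by~\eqref{delcon}, and (S1) is clear. The points in blocks (2) and (4) occur in no small schedule, and for different $k$ they lie in different slices. So all points used, for all the systems, are distinct.

It remains to check (S2). For a triple in a small schedule, every later triple in the same slice belongs to the same small schedule, so (S2) is inherited. For a triple in block (2), a later point with the same projection $y\in M_k$ can occur only in block (5), where all homomorphisms vanish on~$\rho_n$. For a triple in block (4), there is no later point with the same projection.
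\end{proof}

Now let $\Theta$ be a disc decomposition of $K$, with the notation of Section~\ref{sec:prelim}. Put $\Lambda=C_1(\Theta)$, and for $J\subseteq[m]$ put $I(J)=\{i\mid V_i\subseteq J\}$.

\begin{lemma}\label{lm:rank}
For every field $\kk$,
\[
  \dim H_2(K_J;\kk)=|I(J)|-\rk_\kk\{\rho_i\mid i\in I(J)\}.
\]
The groups $H_1(K_J)$ and $\Lambda/\langle\rho_i\mid i\in I(J)\rangle$ have torsion at the same primes.
\end{lemma}

\begin{proof}
A $2$-cycle has the same coefficient on all triangles of $D_i$, and all these triangles lie in $K_J$ exactly when $i\in I(J)$. This gives the formula. By the universal coefficient theorem, $H_1(K_J)$ has torsion at a prime $\ell$ exactly when the rank in the formula is smaller over $\mathbb F_\ell$ than over~$\mathbb Q$. The same is true of the quotient of~$\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fine}]
Take a disc decomposition with $|V_i^\circ|\geqslant n$ for all~$i$. We construct a complex $Y$ as in~\eqref{defY} for $X=\R_K$. By Lemma~\ref{lm:sheet}, the sheet of $(D_i,E_i)$ through a vertex $J$ has the vertex set
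\begin{equation}\label{sheetvert}
  \{J'\subseteq[m]\mid J'\setminus V_i=J\setminus V_i\}.
\end{equation}
Exactly one of these vertices contains $V_i$. So the total number of sheets, over all $i$, is $\sum_J|I(J)|$.

\smallskip

\emph{Step 1. The squares.}
For each $i$, choose a triangle $\tau_i\in D_i$ and a spanning tree $T_i$ of the dual graph. Put $\tau_i(J)=\tau_i$ if $i\in I(J)$. Otherwise let $\tau_i(J)$ be any triangle of $D_i$ that is not in~$K_J$. For a triangle $\sigma\in D_i\cap K_J$ other than $\tau_i(J)$, let $e(J,\sigma)\in E_i$ be the first edge on the path in $T_i$ from $\sigma$ to $\tau_i(J)$. Call the squares $(J,e(J,\sigma))$ \emph{omitted}, and let $\F$ consist of all other squares.

The omitted squares form a spanning tree in each sheet. To see this, draw an arrow from the cube $(J,\sigma)$ across its face $(J,e(J,\sigma))$. It leads to the cube $(J\cup\sigma',\sigma')$, where $\sigma'$ is the next triangle on the path. Each arrow either enlarges $J$, or keeps $J$ and decreases the distance to $\tau_i(J)$. Following the arrows therefore leads to the only cube of the sheet without an outgoing arrow, namely the cube $(J',\tau_i)$ with $V_i\subseteq J'$.

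Let $G_J$ be the graph on $J$ consisting of the edges $e$ with $(J,e)\in\F$. It contains~$\Theta_J$. After the open triangles $\tau_i$, $i\in I(J)$, are removed from $K_J$, the rest collapses onto $G_J$: collapse each $\sigma$ through $e(J,\sigma)$, in order of increasing distance from $\tau_i(J)$. Hence $G_J$ has as many components as~$K_J$. Choose a spanning tree in each component of $G_J$, and denote the resulting forest by~$F_J$.

\smallskip

\emph{Step 2. The twist.}
Every $I\subseteq[n]$ equals $I(J)$ for $J=\Theta^0\cup\bigcup_{i\in I}V_i^\circ$. So $(\rho_1,\ldots,\rho_n)$ is a system, by (C), \eqref{hochster} and Lemma~\ref{lm:rank}. For $B\subseteq\Theta^0$, define a system $\rho^B$ by setting $\rho_i^B=\rho_i$ if $V_i\setminus V_i^\circ\subseteq B$, and $\rho_i^B=0$ otherwise.

Let $Q_i$ be the set of subsets of $V_i^\circ$, with base point $V_i^\circ$. Then $|Q_i|\geqslant2^n$. The sets $J$ with $J\cap\Theta^0=B$ correspond bijectively to the points $(J\cap V_1^\circ,\ldots,J\cap V_n^\circ)$ of~$Q$. Choose a schedule for each $\rho^B$ by Lemma~\ref{lm:schedule}, and concatenate these schedules in order of non-decreasing~$|B|$. We obtain a sequence of triples $(J,i,\psi)$ with distinct sets~$J$. Let $U$ be the collection of these sets. Then
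\begin{equation}\label{sizeU}
  |U|=\sum_B\lambda(\rho^B)=\sum_{J\subseteq[m]}\rk_{\mathbb F_p}\{\rho_i\mid i\in I(J)\}.
\end{equation}
By (S1), every triple $(J,i,\psi)$ satisfies
\begin{equation}\label{pivot}
  V_i\setminus V_i^\circ\subseteq J\quad\text{and}\quad\psi(\rho_i)=1.
\end{equation}

Extend $\psi\in C^1(\Theta)$ to a cochain $\varphi_J$ on $K$ whose coboundary vanishes on all triangles other than $\tau_1,\ldots,\tau_n$. To do so, extend it arbitrarily and then correct its values on the edges of each tree $T_j$, working from the leaves towards~$\tau_j$. Finally, subtract a coboundary so that $\varphi_J$ vanishes on the forest~$F_J$. This changes neither $\delta\varphi_J$ nor the values of $\varphi_J$ on cycles. Summing $\delta\varphi_J$ over $D_j$ gives
\begin{equation}\label{cob}
  \delta\varphi_J(\tau_j)=\varphi_J(\rho_j)=\psi(\rho_j),\qquad j=1,\ldots,n.
\end{equation}
The set $\F$ and the twist $(U,\varphi)$ define~$Y$.

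\smallskip

\emph{Step 3. The fundamental group.}
Let $c$ be a cube of a sheet $P$. We claim that if the corner loops of all cubes of $P$ other than $c$ are nullhomotopic in $Y$, then so are the face loops of all cubes of~$P$. Every face of a cube of $P$ belongs either to $\F$ or to the spanning tree of $P$ from Step~1. Root this tree at $c$ and work from the leaves towards the root. At each cube other than $c$, Lemma~\ref{lm:cell}(a) shows that the loop of the face leading towards the root is nullhomotopic. This proves the claim.

We now show, by induction along the sequence of triples $(J,i,\psi)$, that $t_J$ is nullhomotopic in~$Y$. Let $P$ be the sheet of $(D_i,E_i)$ through $J$, and let $(J',i',\psi')$ be a later triple such that $J'$ is a vertex of~$P$. By \eqref{sheetvert} and \eqref{pivot}, we have $J'\cap\Theta^0\subseteq J\cap\Theta^0$. Equality must hold, since $J'$ comes later. So both triples belong to the same schedule, and by \eqref{sheetvert} their points differ only in the $i$th coordinate. Now (S2) gives $\psi'(\rho_i)=0$, and by \eqref{cob} the cochain $\delta\varphi_{J'}$ vanishes on all of~$D_i$.

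Thus the corner loops of cubes of $P$ at later vertices are constant. Those at earlier vertices are nullhomotopic by induction. At $J$ itself there is just one non-constant corner loop. It belongs to the cube $c$ of type $\tau_i$ containing $J$, and it equals $t_J$ by \eqref{pivot} and~\eqref{cob}. By the claim, all face loops of $c$ are nullhomotopic. Lemma~\ref{lm:cell}(a) applied to $c$ shows that $t_J$ is nullhomotopic, which completes the induction.

All corner loops are now nullhomotopic. Applying the claim to every sheet shows that the same is true of the twisted boundaries of the omitted squares. By Lemma~\ref{lm:iso}, $\pi_1(Y)\cong RC_K'$.

\smallskip

\emph{Step 4. The Euler characteristic.}
By Step~1, the number of omitted squares equals the number of $3$-cubes minus the number of sheets. Using \eqref{sizeU}, Lemma~\ref{lm:rank} and~\eqref{hochster}, we obtain
\begin{align*}
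  \chi(Y)&=\chi(\R_K)+\sum_J|I(J)|-|U|=\chi(\R_K)+\dim H_3(\R_K;\mathbb F_p)\\
  &=1-N(K)+\dim H_2(\R_K;\mathbb F_p).
\end{align*}
Since $H_1(\R_K)$ is free and the torsion of $H_2(\R_K)$ is a $p$-group, the last term equals $d(H_2(\R_K))$. It therefore suffices to reduce the presentation given by $Y$ to one with $N(K)$ generators, removing one relation with each generator.

\smallskip

\emph{Step 5. Elimination of generators.}
Build $Y$ in order of non-decreasing $|J|$, as in Proposition~\ref{prop:normal}. At the stage $J\ne\emptyset$ we add the vertex $J$, the edges $y_a$ from $J$ to $J\setminus\{a\}$ for $a\in J$, the loop $t_J$ if $J\in U$, and a $2$-cell for each edge $\{a,b\}$ of~$G_J$. This cell is attached along
\[
  y_a^{-1}\,t_J^{\varphi_J(a,b)}\,y_b\,u_{ba},
\]
where $u_{ba}$ is a path in the part already built, and the power of $t_J$ is absent if $J\notin U$.

Root each component of $F_J$, and add the edge $y_a$ of one of the roots to the maximal tree. For an edge of $F_J$ the relation does not involve $t_J$, and it expresses $y_b$ through $y_a$ and older generators. These relations eliminate all the $y_a$ except those at the roots. This leaves $\rank\widetilde H_0(K_J)$ new generators, apart from~$t_J$.

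Suppose that $J\in U$, with triple $(J,i,\psi)$. The remaining new relations can be written as $t_J^{\varphi_J(e)}=w_e$, where $e$ runs over the edges of $G_J$ outside $F_J$ and the words $w_e$ do not involve~$t_J$. By \eqref{pivot} and \eqref{cob}, the cycle $\rho_i$ lies in $\Theta_J\subseteq G_J$ and $\varphi_J(\rho_i)=1$. Hence the exponents $\varphi_J(e)$ have greatest common divisor~$1$. A pair of relations $t^k=w$, $t^l=w'$ is equivalent to the pair $t^{k\pm l}=w(w')^{\pm1}$, $t^l=w'$. So the Euclidean algorithm turns one of the relations into $t_J^{\pm1}=w$, with $w$ not involving $t_J$, without changing the number of relations. We use this relation to eliminate~$t_J$.

In the end there are $\sum_J\rank\widetilde H_0(K_J)=N(K)$ generators, as required.
\end{proof}

The next examples show the range of Theorem~\ref{thm:fine}.

\begin{example}\label{ex:fine}\

\noindent\textbf{1.} Let $K$ be a fine flag $2$-complex with $H^2(K)=0$. Then $H_2(K;\kk)=0$ for every field $\kk$, so the $\rho_i$ are linearly independent over every field. By Lemma~\ref{lm:rank}, $H_2(\R_K)$ is torsion-free, and $RC_K'$ has an optimal presentation. If $K$ is acyclic but not simply connected, then neither the upper bound in \eqref{bounds} nor that of Proposition~\ref{prop:normal} is sharp, because of the term $J=[m]$.

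\smallskip

\noindent\textbf{2.} Let $\pi$ be a finitely presented group such that the torsion subgroup of $H_1(\pi)$ is a $p$-group. By Nielsen transformations, $\pi$ has a presentation, with at least one relation, whose matrix of exponent sums is in Smith normal form. The non-zero entries of this matrix are powers of~$p$. By Lemma~\ref{lm:rank}, all sufficiently iterated barycentric subdivisions of the triangulated presentation complex satisfy~(C). In particular, every finitely presented perfect group occurs as $\pi_1(K)$ in Theorem~\ref{thm:fine}.
\end{example}

\section{$r$-Relator Algebras}

We use two results of Vylegzhanin, valid for every flag complex~$K$. For a field $\kk$, the least number of relations of $H_*(\Omega\Z_K;\kk)$ is $\sum_J\dim H_1(K_J;\kk)$, see \cite[Corollary~4.5]{vyle22}. The integral algebra $H_*(\Omega\Z_K)$ has a presentation with $\sum_Jd(H_1(K_J))$ relations, see \cite[Theorem~1.1]{vyle-loop}.

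\begin{proof}[Proof of Theorem~\ref{mainthm}]
Part (a) follows from Theorems~\ref{thm:AB} and~\ref{thm:fine}.

By \eqref{hochster}, the least number of relations of $H_*(\Omega\Z_K;\kk)$ is $\dim H_2(\R_K;\kk)$. Since $H_1(\R_K)$ is free, this equals $\dim(H_2(\R_K)\otimes\kk)$, whose maximum over all fields is $d(H_2(\R_K))$. Tensoring with $\mathbb Q$ shows that every presentation of $H_*(\Omega\Z_K)$ has at least $\rank H_2(\R_K)$ relations. If $H_2(\R_K)$ is torsion-free, the integral presentation quoted above attains this bound. This proves~(b).

Finally, let $K$ be any flag complex and let $r\leqslant143$. Each of the three conditions in the last sentence of the theorem implies that $\rank H_2(\R_K)\leqslant r$, so (A) holds. Then $H_2(\R_K)$ is free, and by (a) and (b) its rank is the least number of relations of both the group and the algebra.
\end{proof}

\section{Aspherical Presentations}\label{sec:asph}

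We return to the setting of Section~\ref{sec:twist} and assume that $H^2(K)=0$. For each oriented triangle $\tau$ there is then a cochain $\varphi^\tau\in C^1(K)$ whose coboundary is $1$ on $\tau$ and $0$ on all other triangles. A twist by $\varphi^\tau$ at one vertex produces a non-constant corner loop in a single $3$-cell, so no schedule is needed.

\begin{proposition}\label{prop:asph}
Let $\C$ be a set of $3$-cells of $X$ with the following properties:
\begin{itemize}
\item[(i)] the other $3$-cells can be listed as $c_1,\ldots,c_k$ so that each $c_j$ has a $2$-face $s_j$ which is not a face of any $c_l$ with $l>j$;
\item[(ii)] one can choose pairwise distinct vertices $x_c\in c$ for $c\in\C$.
\end{itemize}
Then $\Gamma$ has a finite $2$-dimensional classifying space.
\end{proposition}

\begin{proof}
Let $\F$ consist of the $2$-cells other than $s_1,\ldots,s_k$. Put $U=\{x_c\mid c\in\C\}$ and $\varphi_{x_c}=\varphi^\tau$, where $\tau$ is the type of~$c$. We show that the complex $Y$ in \eqref{defY} is a $K(\Gamma,1)$.

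The only cell of type $\tau$ containing $x_c$ is $c$. So all corner loops of $c_1,\ldots,c_k$ are constant, and the only non-constant corner loop of $c\in\C$ is $t_{x_c}$. Each face of $c_j$ either belongs to $\F$ or is some $s_l$ with $l\geqslant j$. By Lemma~\ref{lm:cell}(a) and descending induction on $j$, the twisted boundary of every $s_j$ is nullhomotopic in~$Y$. The same lemma applied to $c\in\C$ then shows that $t_{x_c}$ is nullhomotopic. Hence $\pi_1(Y)\cong\Gamma$ by Lemma~\ref{lm:iso}.

The universal cover $\widetilde Y$ is therefore the pullback of $\Sigma\to X$. It is obtained from $\Sigma$ by construction \eqref{defY}, using all lifts of the cells in $\F$ and of the vertices in~$U$. Let $T$ be the free abelian group on the lifts of the loops~$t_x$. Twisted boundaries define a homomorphism
\[
  (\partial,\theta)\colon C_2(\Sigma)\longrightarrow C_1(\Sigma)\oplus T=C_1(\widetilde Y).
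\]
Its restriction to the subgroup $C_2(\widetilde Y)$, spanned by the lifts of cells in $\F$, is the boundary map of~$\widetilde Y$. Lemma~\ref{lm:cell}(b) holds equally for cells of~$\Sigma$. It shows that $\theta\partial\colon C_3(\Sigma)\to T$ vanishes on the lifts of $c_1,\ldots,c_k$, and maps the lifts of the cells in $\C$ to pairwise distinct basis elements of $T$, up to sign.

Let $z$ be a $2$-cycle of $\widetilde Y$, so that $\partial z=0$ and $\theta z=0$. As $\Sigma$ is contractible, $z=\partial u$ for some $u\in C_3(\Sigma)$. Since $\theta\partial u=0$, the chain $u$ involves only lifts of $c_1,\ldots,c_k$. Suppose that $u\ne0$, and take a lift of $c_j$ occurring in $u$ with $j$ minimal. Its face over $s_j$ lies in no other cell of the same type, and in no lift of $c_l$ with $l>j$. So this face occurs in $z$, which is impossible because $s_j\notin\F$. Thus $z=0$. The $2$-complex $\widetilde Y$ is simply connected and $H_2(\widetilde Y)=0$, so it is contractible.
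\end{proof}

Consider an ordered partition $D_1,\ldots,D_n$ of the set of triangles of~$K$. Call $D_i$ \emph{free} if it consists of one triangle, and some edge of this triangle lies in no triangle of a later part. Call the partition \emph{admissible} if, for each part $D_i$ that is not free, there is a set of edges $E_i$ such that
\begin{itemize}
\item[--] each edge in $E_i$ lies in exactly two triangles of $D_i$ and in no triangle of a later part;
\item[--] the graph with nodes $D_i$ and edges $E_i$ is connected.
\end{itemize}
Every disc decomposition gives an admissible partition. As before, $V_i$ denotes the set of vertices of the triangles in~$D_i$.

\begin{lemma}\label{lm:hall}
Given an admissible partition, let $q_i$ be the least size of an orbit of $W_{V_i}$ on $\Gamma\backslash W$. If the sum of $1/q_i$ over the parts that are not free is at most $1$, then $\Gamma$ has a finite $2$-dimensional classifying space.
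\end{lemma}

\begin{proof}
Consider the sheets of $(D_i,E_i)$ for all parts that are not free. Let each sheet distribute a total weight of $1$ equally among its vertices. By Lemma~\ref{lm:sheet}, each vertex receives a weight of at most $\sum1/q_i\leqslant1$. So any $k$ sheets have at least $k$ vertices between them. By Hall's marriage theorem, we can choose pairwise distinct vertices, one in each sheet.

In every sheet, choose a spanning tree and root it at a $3$-cell containing the chosen vertex. Let $\C$ be the set of roots. It satisfies condition (ii) of Proposition~\ref{prop:asph}.

List the other $3$-cells in increasing order of the index of the part containing their type. Within a sheet, list them by increasing distance from the root. For a cell $c_j$ in a sheet, let $s_j$ be the face leading towards the root. The other $3$-cells containing $s_j$ are its parent in the tree and cells with types in earlier parts. For a cell $c_j$ whose type forms a free part, let $s_j$ be any face whose type is the edge in the definition of a free part. The other $3$-cells containing $s_j$ then have types in earlier parts. So condition (i) holds as well.
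\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EG}]
(a) Let $D$ be a non-empty set of triangles of $K$, and let $E$ be the set of all their edges. Since $H^2(K)=0$, the boundary map $\mathbb Q^D\to\mathbb Q^E$ is injective. It is not surjective, because a single edge is not a cycle. Hence $|D|<|E|$, and some edge in $E$ lies in at most two triangles of~$D$.

Starting with the set of all triangles, repeatedly choose such an edge and remove the one or two triangles containing it. This gives an admissible partition $D_1,\ldots,D_n$ in which each part is free or has $|V_i|=4$. In the second case $W_{V_i}$ is infinite, since $\dim K=2$.

The group $W$ is finitely generated and linear over $\mathbb R$. It is therefore residually finite and virtually torsion-free, by the theorems of Malcev and Selberg. So there is a torsion-free normal subgroup $\Gamma$ of finite index such that each infinite $W_{V_i}$ has an image of order at least $n$ in $W/\Gamma$. Then $q_i\geqslant n$ for all parts that are not free, and Lemma~\ref{lm:hall} applies.

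\smallskip

(b) Use the partition given by the disc decomposition. For $\tau\in D_i$, the group $W_\tau\subseteq W_{V_i}$ is a finite Coxeter group of rank $3$, so its order is at least~$8$. It acts freely on $\Gamma\backslash W$. Hence $q_i\geqslant8$ for all $i$, and Lemma~\ref{lm:hall} applies.

\smallskip

(c) Here $\Gamma\backslash W=(\mathbb Z/2)^m$, so $q_i=2^{|V_i|}=2^{m_i}$, and Lemma~\ref{lm:hall} applies again.
\end{proof}

\begin{example}
The $2$-skeleton of the Poincar\'e dodecahedral space has $5$ vertices, $10$ edges and $6$ pentagons. It is acyclic, and its fundamental group has order~$120$. Let $K$ be any flag triangulation of this $2$-skeleton. The union of the $10$ edges is the set of non-manifold points, so it is a subcomplex of $K$, and it cuts $K$ into $6$ open discs. By Theorem~\ref{thm:EG}(b), every torsion-free subgroup of finite index in $RC_K$ has a finite aspherical presentation. None of these groups is a counterexample to the Eilenberg--Ganea conjecture. In particular, the $3$-dimensional complex $\R_K$ is homotopy equivalent to a finite $2$-complex.

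If each open pentagon contains at least $6$ vertices, as in the second barycentric subdivision, then Example~\ref{ex:fine} applies too. In that case $RC_K'$ is an $r$-relator group and $H_*(\Omega\Z_K)$ is an $r$-relator algebra, with $r=\sum_Jb_1(K_J)$.
\end{example}

\begin{thebibliography}{00}

\bibitem{b-b-m-n}
Bartholdi, L.; Bridson, M.\,R.; Mikhailov, R.; Nicholson, J. \emph{Two-generator presentations with a relation gap.} Preprint (2026); arXiv:2610.23637.

\bibitem{best93}
Bestvina, M. \emph{The virtual cohomological dimension of Coxeter groups.} Geometric Group Theory, Vol.~1, London Math. Soc. Lecture Note Ser.~181, Cambridge University Press, Cambridge, 1993, pp.~19--23.

\bibitem{be-br97}
Bestvina, M.; Brady, N. \emph{Morse theory and finiteness properties of groups.} Invent. Math.~129 (1997), 445--470.

\bibitem{b-l-n01}
Brady, N.; Leary, I.\,J.; Nucinkis, B.\,E.\,A. \emph{On algebraic and geometric dimensions for groups with torsion.} J. London Math. Soc.~(2)~64 (2001), 489--500.

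\bibitem{bu-pa15}
Buchstaber, V.\,M.; Panov, T.\,E. \emph{Toric Topology.} Mathematical Surveys and Monographs, vol.~204, American Mathematical Society, Providence, RI, 2015.

\bibitem{davi08}
Davis, M.\,W. \emph{The Geometry and Topology of Coxeter Groups.} London Math. Soc. Monographs, vol.~32, Princeton University Press, Princeton, NJ, 2008.

\bibitem{fox48}
Fox, R.\,H. \emph{On the imbedding of polyhedra in $3$-space.} Ann. of Math.~(2)~49 (1948), 462--470.

\bibitem{g-i-p-s}
Grbi\'c, J.; Ilyasova, M.; Panov, T.; Simmons, G. \emph{One-relator groups and algebras related to polyhedral products.} arXiv:2002.11476.

\bibitem{g-p-t-w16}
Grbi\'c, J.; Panov, T.; Theriault, S.; Wu, J. \emph{The homotopy types of moment-angle complexes for flag complexes.} Trans. Amer. Math. Soc.~368 (2016), no.~9, 6663--6682.

\bibitem{le-pe26}
Leary, I.\,J.; Petrosyan, N. \emph{Universal structure of graph product kernels.} Preprint (2026); arXiv:2605.07853.

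\bibitem{open26}
OpenAI. \emph{A finitely generated counterexample to the Eilenberg--Ganea conjecture.} Preprint (2026); github.com/openai/math.

\bibitem{pa-ve16}
Panov, T.\,E.; Veryovkin, Ya.\,A. \emph{Polyhedral products and commutator subgroups of right-angled Artin and Coxeter groups.} Sb. Math.~207 (2016), no.~11, 1582--1600.

\bibitem{vyle22}
Vylegzhanin, F. \emph{Pontryagin algebras and the LS-category of moment-angle complexes in the flag case.} Proc. Steklov Inst. Math.~317 (2022), 55--77.

\bibitem{vyle-loop}
Vylegzhanin, F. \emph{Loop homology of moment-angle complexes in the flag case.} arXiv:2403.18450.

\bibitem{vyle-cart}
Vylegzhanin, F. \emph{Cartesian subgroups in graph products of groups.} arXiv:2412.19764.

\end{thebibliography}
\end{document}
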